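\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
 {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}

\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}\newcommand{\PP}{\mathbf P}\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\cW}{\mathcal W}\newcommand{\cQ}{\mathsf Q}
\newcommand{\Syn}{\mathrm{Syn}}\newcommand{\Nyg}{\mathrm{Nyg}}\newcommand{\Prism}{\Delta}
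\newcommand{\dR}{\mathrm{dR}}\newcommand{\HT}{\mathrm{HT}}\newcommand{\red}{\mathrm{red}}
\newcommand{\cris}{\mathrm{cris}}\newcommand{\T}{\mathrm T_{\text{\rm\'et}}}
\newcommand{\Perf}{\mathsf{Perf}}\newcommand{\Coh}{\mathsf{Coh}}\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Refl}{\mathsf{Refl}}\newcommand{\Loc}{\mathsf{Loc}}\newcommand{\Lis}{\mathsf{Lis}}
\newcommand{\D}{\mathrm D}\newcommand{\RG}{\mathrm R\Gamma}\newcommand{\Log}{\mathrm{Log}}
\DeclareMathOperator{\Spf}{Spf}\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\cofib}{cofib}\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Tr}{Tr}

\title{$F$-gauges and the derived category of crystalline local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

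\begin{document}

\begin{abstract}
Let $K/\Q_p$ be finite and let $X$ be a smooth affine $p$-adic formal scheme over $\cO_K$, of any dimension. We prove that every coherent sheaf on $X^\Syn$ is a quotient of a vector bundle, and that $\Perf(X^\Syn)$ is the bounded derived category of vector bundles. We deduce that the bounded derived category of crystalline $\Z_p$-local systems on $X_\eta$ is the quotient of $\Perf(X^\Syn)$ by the kernel of \'etale realization, and that the one for $\Q_p$-local systems is $\Perf(X^\Syn)[1/p]$. For every smooth quasicompact $X$, we also determine the essential image of \'etale realization on coherent $F$-gauges, without inverting $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a finite extension $K/\Q_p$ and a smooth quasicompact $p$-adic formal scheme $X$ over $\cO_K$. Integral $p$-adic Hodge theory describes crystalline local systems on the generic fiber $X_\eta$ by coherent data. For a point this is due to Kisin \cite{Kis} and Bhatt--Scholze \cite{BS}, and in general to Du--Liu--Moon--Shimizu \cite{DLMS} and Guo--Reinecke \cite{GR}. The syntomification $X^\Syn$ of Drinfeld and Bhatt--Lurie \cite{Bha} places these data in the stable category $\Perf(X^\Syn)$ of perfect $F$-gauges, which has an \'etale realization functor $\T$. Building on \cite{Bha} and on work of Guo--Li \cite{GuL}, Pentland located the crystalline local systems inside this category.

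\begin{theorem}[Pentland, {\cite[Theorem 3.18, Corollary 4.1]{Pen}}]\label{thm:pen}
The functor $\T$ induces equivalences
\[\Refl(X^\Syn)\simeq\Loc^\cris_{\Z_p}(X_\eta),\qquad \Coh(X^\Syn)[1/p]\simeq\Loc^\cris_{\Q_p}(X_\eta),\]
where $\Refl$ denotes reflexive coherent sheaves.
\end{theorem}

One would like a derived Riemann--Hilbert correspondence, which recovers all of $\Perf(X^\Syn)$, and with it syntomic cohomology, from crystalline local systems. For a point and up to isogeny there is one.

\begin{theorem}[Hauck \cite{Hau} for $K=\Q_p$; Pentland {\cite[Proposition 4.14]{Pen}}]\label{thm:point}
The category $\Perf(\cO_K^\Syn)[1/p]$ is the bounded derived category of crystalline $\Q_p$-representations of $\mathrm{Gal}(\bar K/K)$.
\end{theorem}

The analogue for $\PP^1$ is false \cite[Example 4.7]{Pen}, and the introduction of \cite{Pen} predicts that it seldom holds in positive dimension. We show that it holds for every affine $X$, and that it has an integral form. The statement about $F$-gauges is the following.

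\begin{customthm}{A}[Theorems \ref{thm:res} and \ref{thm:derived}]
Let $X/\cO_K$ be smooth and affine. Every coherent sheaf on $X^\Syn$ has a finite resolution by vector bundles, and the natural functors
\[\D^b(\Vect(X^\Syn))\to\D^b(\Refl(X^\Syn))\to\D^b(\Coh(X^\Syn))\to\Perf(X^\Syn)\]
are equivalences.
\end{customthm}

Here $\Vect$ and $\Refl$ have the exact structures induced from $\Coh$. So on an affine $X$, and hence Zariski locally on any $X$, perfect $F$-gauges are complexes of crystalline lattices. Finite flat group schemes are torsion $F$-gauges of weights $\{0,1\}$ \cite{MM}, so the first assertion is an analogue, for arbitrary weights, of Raynaud's theorem that such group schemes are locally kernels of isogenies of $p$-divisible groups.

An exact sequence of crystalline lattices need not stay exact on $X^\Syn$. For the usual exact structure on lattices we obtain the following.

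\begin{customthm}{B}[Theorem \ref{thm:RH}]
Let $X/\cO_K$ be smooth and affine. Then $\T$ induces equivalences
\begin{align*}
\Perf(X^\Syn)/\ker\T&\simeq\D^b(\Loc^\cris_{\Z_p}(X_\eta)),\\
\Perf(X^\Syn)[1/p]&\simeq\D^b(\Loc^\cris_{\Q_p}(X_\eta)).
\end{align*}
In particular, for $\cE\in\Coh(X^\Syn)$ and all $i$,
\[H^i(X^\Syn,\cE)[1/p]\simeq\Ext^i_{\Loc^\cris_{\Q_p}(X_\eta)}(\Q_p,\T(\cE)[1/p]).\]
\end{customthm}

For $i=1$ the last formula is \cite[Proposition 4.3]{Pen}. That paper also raises the problem of finding the essential image of $\T$ on coherent $F$-gauges before inverting $p$. Let $\Lis^\cris(X_\eta)$ be the category of lisse $\Z_p$-sheaves, possibly with torsion, which become crystalline after inverting $p$.

\begin{customthm}{C}[Theorem \ref{thm:image}]
Let $X/\cO_K$ be smooth and quasicompact. Then $\T$ induces an equivalence
\[\Coh(X^\Syn)/\ker\T\simeq\Lis^\cris(X_\eta).\]
If $X$ is affine, every object of $\Lis^\cris(X_\eta)$, and in particular every $p$-power torsion local system, is a quotient of a crystalline $\Z_p$-local system.
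\end{customthm}

For a point, the statement about torsion local systems is the theorem of Gao--Liu \cite[\S3]{GaL} on loose crystalline lifts, which answered a question of Caruso--Liu \cite[\S5]{CL}. In that case the irreducible mod $p$ representations are tame, and are easy to lift. In positive dimension they can have nonsolvable and very wildly ramified monodromy. We reach them by a geometric construction.

\begin{customthm}{D}[Theorem \ref{thm:smith}]
Let $X=\Spf R$ be smooth and connected. Every irreducible $\F_p$-local system on $X_\eta$ is a composition factor of some $\mathrm R^if_{\eta,*}\F_p$, where $f:Y\to\Spec R$ is smooth and projective and its geometric fibers are disjoint unions of complete intersections.
\end{customthm}

\textbf{Overview of the proofs}. We follow Beilinson's strategy \cite{Bei} of effacing higher extension classes. There are two independent inputs.

The first, in \S3, is a vanishing theorem. On an affine $X$, the integral syntomic cohomology of any coherent $F$-gauge vanishes in degrees $\geq2$ after tensoring with a suitable vector bundle containing $\cO$. The bundles are integral versions of the logarithm sheaves from the theory of polylogarithms \cite{BLe}, and are closely related to Drinfeld's formal group \cite{Dri,Man}. The vanishing was suggested by the two-term relative syntomic complexes of Antieau--Krause--Nikolaus \cite{AKN}. It implies that quotients of vector bundles are closed under extensions.

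The second input is Theorem D, proved in \S4. We construct a smooth complete intersection over $R$ with an action of a cyclic $p$-group, as in the Godeaux--Serre construction, but with fixed points. The fixed locus is far from smooth over $R$, and we can arrange that part of its generic fiber dominates a given finite \'etale cover of $X_\eta$. Smith theory then carries the monodromy of that cover into the cohomology of the complete intersection.

In \S5 we combine these with a direct treatment of the kernel of $\T$ to prove Theorem A. Theorems B and C are deduced in \S6.

\textbf{Notation}. The prime $p$ is arbitrary, and $k$ is the residue field of $K$. Conventions for $X^\Prism$, $X^\Nyg$ and $X^\Syn$ are those of \cite{Bha}. Pullbacks, pushforwards, tensor products, duals, and quotients such as $\cE/p$ are derived unless we say otherwise. A \emph{crystalline lattice} is an object of $\Loc^\cris_{\Z_p}(X_\eta)$, and $\Loc^\cris_{\Q_p}(X_\eta)$ is the isogeny category of these.

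\section{Preliminaries}

\subsection{Stacks}

We use the following facts about a quasisyntomic $p$-adic formal scheme $Y$. See \cite[\S\S5.3, 5.5, 6.1, 6.2]{Bha}, and for the last item \cite[\S6.12]{GM} and \cite[Corollary 2.21]{Pen}.

\begin{enumerate}
\item The stack $Y^\Syn$ is obtained by identifying two open immersions $j_\dR,j_\HT:Y^\Prism\to Y^\Nyg$. A complex on $Y^\Syn$ is a complex $\cF$ on $Y^\Nyg$ with an isomorphism $j_\HT^*\cF\simeq j_\dR^*\cF$, and
\begin{equation}\label{eq:fib}
\RG(Y^\Syn,\cF)=\fib\bigl(j_\HT^*-j_\dR^*:\RG(Y^\Nyg,\cF)\to\RG(Y^\Prism,\cF)\bigr).
\end{equation}
\item There is a map $\pi:Y^\Nyg\to Y^\Prism$ with $\pi j_\dR=\mathrm{id}$ and $\pi j_\HT=\varphi$. There is a line bundle $L$ on $Y^\Nyg$ with a map $t:L\to\cO$. The image of $j_\dR$ is the locus $t\neq0$, and $j_\HT^*t$ is the Hodge--Tate ideal $I\to\cO$. On $Y^\Nyg$ one has $\cO\{1\}=\pi^*\cO\{1\}\otimes L$.
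\item There is a section $v_1$ of $\cO\{p-1\}/p$ on $Y^\Syn$, which generates $I$ modulo $p$ on $Y^\Prism$. All complexes are derived $(p,v_1)$-complete. We write $(-)_\red$ for the locus $p=v_1=0$.
\item If $S$ is quasiregular semiperfectoid, then $S^\Prism=\Spf\Prism_S$ and $S^\Nyg$ is the Rees stack of the Nygaard filtration. In particular $\RG$ preserves connectivity on both. Complexes $\cF$ on $S^\Nyg_{t=0}$ are graded complexes over $\gr^*\Prism_S$, the part of degree $i$ being $\RG(\cF\otimes L^i)$. We have $\gr^0\Prism_S=S$ and $\gr^i\Prism_S=0$ for $i<0$.
\item The three stacks commute with Tor-independent limits in $Y$. They take quasisyntomic covers to flat covers, and they preserve open immersions and finite \'etale covers.
\end{enumerate}

Put $\mathcal S=\Z_p^\Syn$ and $\mathcal S_0=(\Z_p^\Nyg)_{t=0}$. Let $V^\sharp$ be the divided power hull of the zero section of $L$ over $\mathcal S_0$. Let $\widetilde\G_m=\lim_{x\mapsto x^p}\G_m$, and let $U=\lim_n\mu_{p^n}$ be the kernel of $\widetilde\G_m\to\G_m$.

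\begin{lemma}\label{lem:t0}
Over $\mathcal S_0$ there are compatible isomorphisms of group stacks
\[\G_m^\Nyg\simeq\G_m\times BV^\sharp,\qquad\widetilde\G_m^\Nyg\simeq\widetilde\G_m,\qquad U^\Nyg\simeq U\times V^\sharp.\]
\end{lemma}

\begin{proof}
When $t=0$, a filtered Cartier--Witt divisor $M\to W$ has kernel $V^\sharp$ and cokernel $\G_a$; see the proof of \cite[Proposition 5.3.7]{Bha}. So the unit group $\G_m^\Nyg$ of the ring stack $W/M$ is an extension of $\G_m$ by $BV^\sharp$. The Teichm\"uller map splits this extension. On every test ring $p$ acts nilpotently on $V^\sharp$, so the factor $BV^\sharp$ disappears in the limit along multiplication by $p$. This gives the second isomorphism, and taking the fiber gives the third.
\end{proof}

\subsection{Coherent sheaves}

Let $X/\cO_K$ be smooth and quasicompact. Rees stacks of Breuil--Kisin prisms give a flat cover of $X^\Nyg$, and so of $X^\Syn$, by $\G_m$-quotients of regular Noetherian formal schemes of finite dimension. We call these \emph{charts}. They define a bounded $t$-structure on $\Perf(X^\Syn)$ with Noetherian heart $\Coh(X^\Syn)$. The functor $\T$ is $t$-exact and symmetric monoidal \cite[\S2.2]{Pen}. Besides Theorem \ref{thm:pen}, we need two results about it.

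\begin{theorem}[Pentland, {\cite[Theorem 3.5]{Pen}}]\label{thm:ker}
A coherent $F$-gauge is killed by $\T$ if and only if it is killed by a power of $(p,v_1)$.
\end{theorem}

\begin{theorem}[Hauck, {\cite[Proposition 6.1.3]{Hau}}]\label{thm:v1}
For $\cE\in\Perf(X^\Syn)$, \'etale realization induces an isomorphism
\[\colim_j\RG(X^\Syn,\cE\{j(p-1)\}/p)\simeq\RG(X_\eta,\T(\cE)/p),\]
where the transition maps are multiplication by $v_1$.
\end{theorem}

\subsection{Weights}\label{ss:weights}

Let $X=\Spf R$ be smooth and affine. Let $R\to S$ be the perfectoid quasisyntomic cover given by the perfection of a Breuil--Kisin prism, and let $S^\bullet$ be its \v Cech nerve. Then $S^\Nyg$ is flat over a chart, and cohomology on $X^\Nyg$ and $X^\Prism$ is the totalization of the cohomology of the $S^\bullet$. Hence on the reduced loci $\RG$ commutes with filtered colimits of uniformly bounded below complexes.

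Say that a complex on $X^\Nyg$ has \emph{weights $\geq a$} if its pullback to $S^\Nyg_{t=0}$ vanishes in graded degrees $<a$. The same then holds on each term of $S^\bullet$. The weights of a perfect complex are bounded below. Tensoring with $L^{-1}$ or $\cO\{-1\}$ raises the bound by one, and tensoring with a line bundle pulled back along $\pi$ preserves it.

\begin{lemma}\label{lem:contract}
Let $\cF$ be a bounded below complex on $X^\Nyg_\red$ which, as a complex on $X^\Nyg$, has weights $\geq1$. On $\RG(X^\Nyg,\cF)$ the map $j_\dR^*$ is an isomorphism and $j_\HT^*$ is zero. In particular, if $\cF$ comes from $X^\Syn_\red$ then $\RG(X^\Syn,\cF)=0$.
\end{lemma}

\begin{proof}
By descent, $t:\cF\otimes L^{i+1}\to\cF\otimes L^i$ is an isomorphism on $\RG$ for $i\leq0$. Since $j_{\dR,*}j_\dR^*\cF=\colim_i\cF\otimes L^{-i}$, the map $j_\dR^*$ is an isomorphism. On $X^\Prism_\red$ we have $j_\HT^*t=0$, so the case $i=0$ shows that $j_\HT^*$ is zero. The last claim follows from \eqref{eq:fib}.
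\end{proof}

\section{Logarithm bundles on \texorpdfstring{$X^\Syn$}{XSyn}}

\subsection{The construction}

If $S$ is quasiregular semiperfectoid, then so is $U\times\Spf S$. Hence $U^\Syn$ is a flat affine group scheme over $\mathcal S$, and $\widetilde\G_m^\Syn\to\G_m^\Syn$ is a torsor under it. Let $b:BU^\Syn\to\mathcal S$ be the classifying stack and $e$ its base point. Put $\cA=b_*\cO$. This is a commutative algebra in $\D(\mathcal S)$, augmented by $e^*$.

The algebra $\cA$ is the totalization of the cobar complex of $U^\Syn$, whose terms are flat. Its formation therefore commutes with flat base change, as one checks modulo $(p,v_1)$. It also commutes with restriction to $t=0$, which is tensoring with a perfect complex.

By Lemma \ref{lem:t0}, over $\mathcal S_0$ the classifying stack is $BU\times BV^\sharp$. The group $U$ is diagonalizable, so the $U$-invariant part of any complex is a direct summand. A complex on $BV^\sharp$ is a complex $M$ on the base with a locally nilpotent operator $\theta:M\to M\otimes L^{-1}$, and its pushforward is $\fib(\theta)$ \cite[\S2.4]{Bha}. This pushforward is conservative, commutes with colimits, and takes $\cO$ to $\cO\oplus L^{-1}[-1]$.

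\begin{lemma}\label{lem:A}
The cofiber of the unit $\cO\to\cA$ is $\cO\{-1\}[-1]$.
\end{lemma}

\begin{proof}
The syntomic first Chern class identifies $U(Y)$ with $H^0(Y^\Syn,\cO\{1\})$, naturally in $Y$ \cite[Theorem 7.5.6]{BL}. The tautological point $\epsilon\in U(U)$ thus gives an additive function on $U^\Syn$ with values in $\cO\{1\}$. This is a class in $H^1(BU^\Syn,\cO\{1\})$, and it yields a map
\[\kappa:\cO\{-1\}[-1]\to\cofib(\cO\to\cA).\]

On $\mathcal S_0$, the map $\kappa[1]$ is a map of line bundles $\cO\{-1\}\to L^{-1}$. Every point of $\mathcal S_0\simeq\G_a^\dR/\G_m$ specializes to the Hodge point $\Spec\F_p$. So $\kappa$ is invertible on $\mathcal S_0$ once our additive function is nonzero over that point. Write $\cO(U_{\F_p})=\F_p[x^{1/p^\infty}]/J$ with $J=(x-1)$. In characteristic $p$ the Chern class of $\epsilon$ is $\log[x]\in A_\cris(U_{\F_p})$, up to sign \cite[\S\S7.3--7.5]{BL}. Its restriction to the Hodge point is its image in the first graded piece $J/J^2$ of the Hodge filtration. This is $x-1\neq0$.

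Finally, restriction from $\mathcal S$ to $\mathcal S_0$ is conservative. Indeed, if $\cF/t=0$ then $j_\HT^*\cF=0$ by $I$-completeness. So $j_\dR^*\cF=0$, and since $t$ is invertible on $\cF$ we get $\cF=0$.
\end{proof}

\begin{proposition}\label{prop:log}
There are vector bundles $\cO=\Log_0\subset\Log_1\subset\cdots$ on $\G_m^\Syn$ with $\Log_n/\Log_{n-1}\simeq\cO\{-n\}$ and the following property. On $(\G_m^\Nyg)_{t=0}$, the colimit $\Log_\infty$ is a direct summand of the pushforward of the structure sheaf of $\widetilde\G_m^\Syn$.
\end{proposition}

\begin{proof}
We use the bar resolution of the augmentation. Define $\cA$-modules by
\[M_0=\cO,\qquad M_{n+1}=\cofib(\cA\otimes M_n\to M_n).\]
On underlying complexes the action map is split by the unit. So $M_n\simeq\cO\{-n\}$ as a complex, by Lemma \ref{lem:A}, and $M_n\to M_{n+1}$ is null as a map of complexes. Put $F_n=\fib(M_0\to M_{n+1})$. Then $F_0=\cA$, the cofiber $F_n/F_{n-1}$ is the free module $\cA\{-n\}$, and $\colim F_n=M_0$.

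The functor $b_*$ from complexes on $BU^\Syn$ to $\cA$-modules has the left adjoint $\Lambda(M)=\cO\otimes_{b^*\cA}b^*M$. The $\Lambda(F_n)$ are successive extensions of $\cO,\cO\{-1\},\dots,\cO\{-n\}$, so they are vector bundles. Their colimit is $\Lambda(M_0)$. As $M_0=b_*e_*\cO$, there is a counit map $\Lambda(M_0)\to e_*\cO$.

Restrict to $\mathcal S_0$. There $U$ acts trivially on $\Lambda(M_0)$, so the counit lands in the summand $(e_*\cO)^U$. Since $b_*$ now commutes with colimits, $b_*\Lambda(M_0)=\colim F_n=M_0$, and the counit becomes an isomorphism after applying $b_*$. Pushforward from $BV^\sharp$ is conservative, so $\Lambda(M_0)\simeq(e_*\cO)^U$.

Let $\Log_n$ be the pullback of $\Lambda(F_n)$ along the map $\G_m^\Syn\to BU^\Syn$ classifying $\widetilde\G_m^\Syn$. The pullback of $e_*\cO$ is the algebra of functions on this torsor, which proves the claim.
\end{proof}

\subsection{Vanishing of higher syntomic cohomology}

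\begin{theorem}\label{thm:van}
Let $X=\Spf R$ be smooth over $\cO_K$, and let $\cE\in\Perf(X^\Syn)$ be connective. There is a vector bundle $\cW$ on $X^\Syn$, containing $\cO$ as a subbundle, such that
\[H^i(X^\Syn,\cE\otimes\cW)=0\qquad\text{for all }i\geq2.\]
\end{theorem}

\begin{proof}
\emph{Step 1: we may assume that $R$ is topologically generated by units.} Let $x_1,\dots,x_s$ generate $R$ topologically over $\Z_p$, and put
\[R'=R[y_1,\dots,y_s]/(y_j^{p+1}-x_jy_j+1)_j.\]
Each $y_j$ is a unit and $x_j=y_j^p+y_j^{-1}$, so the $y_j^{\pm1}$ generate $R'$. The derivative of the $j$th equation is the unit $py_j^p-y_j^{-1}$. So $g:\Spf R'\to X$ is a finite \'etale cover. If $\cW'$ works for $g^*\cE$, then $g_*\cW'\supset g_*\cO\supset\cO$ works for $\cE$.

Choose units $a_1,\dots,a_m$ generating $R$ topologically, with $a_1=1+p$. Let $f:X_\infty\to X$ be the pullback of $\widetilde\G_m^m\to\G_m^m$. The ring
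\[O=\Z_p[x^{1/p^\infty}]^\wedge_p/(x-1-p)\]
is perfectoid, because $[x]-1-p$ is distinguished in $W(\F_p[x^{1/p^\infty}]^\wedge_{(x-1)})$. The ring of functions on $X_\infty$ is quasisyntomic and is a quotient of a perfected torus over $O$. So it is quasiregular semiperfectoid.

For $n\leq\infty$ put $\cW_n=\bigotimes_ia_i^*\Log_n$. By Proposition \ref{prop:log}, $\cW_\infty$ is a summand of $f_*\cO$ on $X^\Nyg_{t=0}$, and hence also on the Hodge--Tate divisor of $X^\Prism$. The projection formula gives:

\begin{itemize}
\item[$(*)$] If $\mathcal G$ is a connective complex on $X^\Nyg_{t=0}$, or on the Hodge--Tate divisor of $X^\Prism$, then $\RG(\mathcal G\otimes\cW_\infty)\in\D^{\leq0}$.
\end{itemize}

Indeed, this complex is a summand of the cohomology of $f^*\mathcal G$.

\emph{Step 2: infinite level.} Let $\cM=\cE\{-j\}/(p,v_1)$ with $j\geq0$, and let $\cF=\cM\otimes\cW_\infty$. We claim that $\RG(X^\Syn,\cF)\in\D^{\leq1}$.

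Since $X^\Prism_\red$ lies in the Hodge--Tate divisor, $(*)$ gives $\RG(X^\Prism,\cF)\in\D^{\leq0}$. On $X^\Nyg$, the cofiber of $\cF\to j_{\dR,*}j_\dR^*\cF=\colim_i\cF\otimes L^{-i}$ has an exhaustive increasing filtration with graded pieces
\[\bigl((\cM\otimes L^{-i})/t\bigr)\otimes\cW_\infty,\qquad i\geq1.\]
By $(*)$ and \S\ref{ss:weights}, the cohomology of this cofiber lies in $\D^{\leq0}$. So $\RG(X^\Nyg,\cF)$ is the fiber of a map between objects of $\D^{\leq0}$, and lies in $\D^{\leq1}$. The claim follows from \eqref{eq:fib}.

\emph{Step 3: finite level.} Choose $n\geq0$ such that $\cE$ has weights $\geq-n$. For $n'\geq n$, the bundle $\cW_{n'}/\cW_n$ is filtered by twists $\cO\{-i\}$ with $i>n$, and each such $\cM\{-i\}$ has weights $\geq1$. By Lemma \ref{lem:contract},
\[\RG(X^\Syn,\cM\otimes\cW_n)\simeq\colim_{n'}\RG(X^\Syn,\cM\otimes\cW_{n'})\simeq\RG(X^\Syn,\cF)\in\D^{\leq1}.\]
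The integer $n$ does not depend on $j\geq0$. The complete $v_1$-adic filtration on $\cE/p$ has graded pieces $\cE\{-i(p-1)\}/(p,v_1)$ for $i\geq0$. A complex with a complete decreasing filtration whose graded pieces lie in $\D^{\leq1}$ lies in $\D^{\leq1}$, because the transition maps between its finite quotients are surjective on $H^1$. Hence $\RG(X^\Syn,\cE\otimes\cW_n)/p\in\D^{\leq1}$. The same argument for the $p$-adic filtration shows that $\cW=\cW_n$ works.
\end{proof}

We will use the theorem in the following form.

\begin{corollary}\label{cor:efface}
Let $X$ be smooth and affine, $\cP$ a vector bundle and $\cE$ a connective perfect complex on $X^\Syn$. There is a surjection of vector bundles $\cP'\to\cP$ with $\Hom(\cP',\cE[i])=0$ for all $i\geq2$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:van} to $\cP^\vee\otimes\cE$ and take $\cP'=\cP\otimes\cW^\vee$.
\end{proof}

\section{Mod \texorpdfstring{$p$}{p} local systems and complete intersections}

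In this section $X=\Spf R$ is smooth and connected, so $R$ is a regular domain. Finite \'etale covers of $X_\eta$ are the same as those of $\Spec R[1/p]$.

\subsection{Cyclic actions}

We begin with the Galois-equivariant form of a classical fact from Smith theory \cite{Bor}.

\begin{lemma}\label{lem:smith}
Let a finite $p$-group $\Sigma$ act on a smooth projective scheme $Y$ over a field $F$ of characteristic zero. Every composition factor of the Galois module $H^*(Y^\Sigma_{\bar F},\F_p)$ is a composition factor of $H^*(Y_{\bar F},\F_p)$.
\end{lemma}

\begin{proof}
Fixed loci are again smooth and projective, so by induction we may take $\Sigma=\Z/p$. All cohomology below is over $\bar F$ with $\F_p$-coefficients, and all maps are Galois equivariant. The spectral sequence $H^a(\Sigma,H^b(Y))\Rightarrow H^{a+b}_\Sigma(Y)$ shows that the composition factors of $H^*_\Sigma(Y)$ occur in $H^*(Y)$. The fiber of restriction to $Y^\Sigma$ in equivariant cohomology is $\RG_c((Y\setminus Y^\Sigma)/\Sigma)$, which is bounded. So for $i\gg0$,
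\[H^i_\Sigma(Y)\simeq H^i_\Sigma(Y^\Sigma)\simeq\bigoplus_bH^{i-b}(\Sigma,\F_p)\otimes H^b(Y^\Sigma)\simeq\bigoplus_bH^b(Y^\Sigma).\qedhere\]
\end{proof}

Let $\Sigma$ be cyclic of order $q=p^c>1$, and fix $r\geq1$ and $n\geq2$. Give $\PP^{rq}$ the coordinates $w$ and $y_{i,\sigma}$, for $1\leq i\leq r$ and $\sigma\in\Sigma$. Let $\Sigma$ fix $w$ and translate the index $\sigma$. Put $N_i=\prod_\sigma y_{i,\sigma}$, and for a form $h$ put $\Tr h=\sum_\sigma\sigma(h)$.

\begin{lemma}\label{lem:bertini}
For general forms $h_1,\dots,h_r$ of degree $nq$ over $\bar k$, the equations $N_i^n+\Tr h_i=0$ define a smooth subscheme of codimension $r$ in $\PP^{rq}_{\bar k}$.
\end{lemma}

\begin{proof}
Let $V=\bar k^{rq+1}$ and $0\neq v\in V$. The vector $v$ and the line through it have the same stabilizer $\Sigma_v$, since a $p$-group has no nontrivial character over $\bar k$. As $p\mid nq$, Euler's formula shows that the first jet $(h(v),dh_v)$ of a form of degree $nq$ lies in $\bar k\oplus v^\perp$. Since $nq\geq2q-1$, the first jets of $h$ at the points of one orbit can be prescribed independently.

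Call $(h_i)$ \emph{bad at $v$} if the $r$ equations vanish at $v$ and their differentials there are dependent. We stratify $\PP^{rq}$, and show that on each stratum being bad has codimension greater than the dimension of the stratum. This proves the lemma.

If $\Sigma_v=1$, the jets of the equations at $v$ are arbitrary. Being bad has codimension $r+(rq-r+1)>rq$.

Suppose $\Sigma_v=\Sigma'\neq1$, and put $m=rq/|\Sigma'|$. Then $(\Tr h_i)(v)=0$, so we need only consider $v$ with $N_i(v)=0$ for all $i$. At such a point $d(N_i^n)=0$. The differentials of the equations therefore range independently over the space $\Tr_{\Sigma'}(v^\perp)$. If this space has dimension $m'$, being bad has codimension $m'-r+1$.

As a $\Sigma'$-module, $V^\vee$ is the sum of $\bar kw$ and a free module of rank $m$. So $\Tr_{\Sigma'}(V^\vee)$ has dimension $m$, and $\Tr_{\Sigma'}w=0$. Thus $m'=m$ if $w(v)\neq0$, and $m'\geq m-1$ if $w(v)=0$. On the other hand $V^{\Sigma'}$ has dimension $m+1$, and the $N_i$ restrict to nonzero polynomials in disjoint sets of variables on it. So the points under consideration form a set of dimension at most $m-r$ where $w\neq0$, and at most $m-r-1$ where $w=0$. In both cases this is less than $m'-r+1$.
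\end{proof}

\subsection{Realizing covers in fixed loci}

We next present a finite \'etale cover by equations which can be perturbed. For variables $s=(s_1,\dots,s_r)$, write $A_c=R\langle s_1/p^c,\dots,s_r/p^c\rangle[1/p]$.

\begin{lemma}\label{lem:eqs}
Let $C$ be a nonzero finite \'etale $R[1/p]$-algebra. There are $r,c\geq1$, $n\geq2$ and $g_1,\dots,g_r\in R[x_1,\dots,x_r]$ such that:
\begin{enumerate}
\item $g_i-x_i^n$ has degree $<n$ and is divisible by $p$;
\item $C\otimes_{R[1/p]}A_c$ is a direct factor of the $A_c$-algebra $A_c[x]/(g_i-s_i)_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $C=R[1/p][x_1,\dots,x_r]/J$. Since $C$ is \'etale, $J/J^2$ is free of rank $r$. Lift a basis to $b_1,\dots,b_r\in J$. Choose monic polynomials $f_i(x_i)\in J$, and for large $n$ put
\[g_i=x_i^{n-2\deg f_i}f_i(x_i)^2+b_i.\]
Then $J=(g)+J^2$, so $J/(g)$ is generated by an idempotent, and $C$ is a direct factor of $R[1/p][x]/(g)$. Replacing $g_i(x)$ by $p^{an}g_i(p^{-a}x)$ for large $a$ gives (1).

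Let $A=\colim_cA_c$. The ideal $(s)\subset A$ is the increasing union of the ideals $p\cdot(s/p^c)\subset R\langle s/p^c\rangle$. These are henselian, as the rings are $p$-complete. Being henselian depends only on the ideal as a nonunital ring \cite[Tag 09XI]{St}, so $(A,(s))$ is a henselian pair, with quotient $R[1/p]$.

By (1), $A[x]/(g-s)$ is finite free over $A$. The factor $C$ of its reduction therefore lifts to a direct factor. This factor is finite projective, and \'etale modulo $(s)$, so it is finite \'etale. By the henselian property it is isomorphic to $C\otimes A$. The idempotent and the isomorphism descend to some $A_c$.
\end{proof}

\begin{theorem}\label{thm:smith}
Let $\LL$ be an irreducible $\F_p$-local system on $X_\eta$. There is a smooth projective $f:Y\to\Spec R$, whose geometric fibers are disjoint unions of complete intersections, such that $\LL$ is a composition factor of some $\mathrm R^if_{\eta,*}\F_p$.
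\end{theorem}

\begin{proof}
Let $C$ be a connected Galois cover of $R[1/p]$ trivializing $\LL$, with group $\Gamma$. Take $r,c,n,g_i$ from Lemma \ref{lem:eqs}, and put $q=p^c$. Let $G_i(x_0,\dots,x_r)$ be the homogenization of $g_i$. Choose forms as in Lemma \ref{lem:bertini} over a finite extension $k'/k$, and lift them to forms $h_i$ over $W(k')$. Put $R'=R\otimes_{W(k)}W(k')$, and define $Y\subset\PP^{rq}_{R'}$ by
\[G_i(w^q,N_1,\dots,N_r)+\Tr h_i=0,\qquad1\leq i\leq r.\]
Modulo $p$ these are the equations of Lemma \ref{lem:bertini}. Every closed point of $Y$ has characteristic $p$, so $Y$ is a smooth complete intersection over $R'$. It is then smooth and projective over $R$, and $\Sigma$ acts on it.

Let $Z$ be the intersection of $Y$ with the linear space $\PP^r$ on which $y_{i,\sigma}=z_i$ for all $\sigma$. After inverting $p$, it is open and closed in $Y^\Sigma$. It is the fiber at $\lambda=1$ of the subscheme of $\PP^r_{R'\langle\lambda\rangle}$ given by
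\[G_i(w^q,z_1^q,\dots,z_r^q)+\lambda q\,h_i(w,z)=0,\qquad1\leq i\leq r.\]
Modulo $p$ these equations read $z_i^{nq}=0$. So this subscheme misses $w=0$ and is finite flat over $R'\langle\lambda\rangle$. Let $B$ be its coordinate ring, with $w=1$. The assignments
\[x_i\mapsto z_i^q,\qquad s_i\mapsto-\lambda q\,h_i(1,z)\]
define a map $A_c[x]/(g-s)\to B[1/p]$. By Lemma \ref{lem:eqs}(2), we obtain a direct factor $B'$ of $B[1/p]$ which is a $C$-algebra.

The ring $B/\lambda=R'[z]/(g(z^q))$ is faithfully flat over $R[x]/(g)$, so $B'/\lambda\neq0$. Since $B'$ is finite projective over $R'\langle\lambda\rangle[1/p]$, its rank does not depend on $\lambda$. Hence $B'/(\lambda-1)\neq0$. In other words, a nonempty open and closed subscheme of $Z[1/p]$ maps to $\Spec C$ over $R[1/p]$.

Let $F$ be the fraction field of $R$. Its absolute Galois group surjects onto $\pi_1(X_\eta)$ and acts transitively on $(\Spec C)(\bar F)$. So the map just constructed is surjective on $\bar F$-points, and the regular representation of $\Gamma$ embeds in $H^0(Y^\Sigma_{\bar F},\F_p)$. As $\LL$ is a composition factor of the regular representation, Lemma \ref{lem:smith} finishes the proof.
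\end{proof}

\begin{corollary}\label{cor:irr}
Every irreducible $\F_p$-local system $\LL$ on $X_\eta$ is a quotient of a crystalline lattice.
\end{corollary}

\begin{proof}
Take $f$ and $i$ as in Theorem \ref{thm:smith}. Complete intersections have torsion-free cohomology. So $\Lambda=\mathrm R^if_{\eta,*}\Z_p$ is a lattice with reduction $V=\mathrm R^if_{\eta,*}\F_p$, and it is crystalline by \cite[Theorem B]{GR}. Let $\Gamma$ be the image of $\pi_1(X_\eta)$ in $\mathrm{GL}(V)$. Then $\LL$ is an irreducible representation of $\Gamma$, so it is a quotient of the regular representation. Every $\F_p$-valued function on $\Gamma$ is the restriction of a polynomial on $\mathrm{End}(V)$. Hence the regular representation is a quotient of a finite sum of tensor powers of $V$, and so of $\Lambda$.
\end{proof}

\section{Vector bundles on \texorpdfstring{$X^\Syn$}{XSyn}}

In this section $X$ is smooth and affine, and we may assume it connected. Let $\cQ\subset\Coh(X^\Syn)$ be the class of quotients of vector bundles.

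\subsection{Reduction to the \'etale realization}

\begin{lemma}\label{lem:ext}
The class $\cQ$ is closed under extensions.
\end{lemma}

\begin{proof}
Let $0\to\cE'\to\cE\to\cE''\to0$ be exact, with $\cE',\cE''\in\cQ$. Write $\cE'=\cP'/\mathcal K$ with $\cP'$ a vector bundle. By Corollary \ref{cor:efface} there is a surjection $\cP''\to\cE''$ from a vector bundle with $\Hom(\cP'',\mathcal K[2])=0$. The resulting class in $\Hom(\cP'',\cE'[1])$ lifts to $\Hom(\cP'',\cP'[1])$. The corresponding extension of $\cP''$ by $\cP'$ is a vector bundle which surjects onto $\cE$.
\end{proof}

By Noetherianity, a coherent $\cE$ has a largest subsheaf in $\cQ$. Write $\bar\cE$ for the quotient by it. Lemma \ref{lem:ext} shows that \emph{$\bar\cE$ receives no nonzero map from a vector bundle}. Our aim is to prove $\bar\cE=0$.

For sheaves on the reduced locus we use bundles of Lubin--Tate type. We build them by omitting every second factor from the construction of the Breuil--Kisin twist in \cite[\S2.2]{BL}.

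\begin{lemma}\label{lem:LT}
There is a line bundle $\cN$ on $\Z_p^\Prism$ with $\cN\simeq I\otimes\varphi^{2*}\cN$.
\end{lemma}

\begin{proof}
It suffices to construct $\cN$ and the isomorphism functorially on transversal prisms $(A,I)$. Put $I_n=I\cdot\varphi^*I\cdots\varphi^{(n-1)*}I$. By \cite[\S2.2]{BL}, $A=\lim A/I_n$, the ring $A/I_n$ is $p$-torsionfree, and for $i\geq n$ the image of $\varphi^{i*}I$ in $A/I_n$ is generated by $p$. Division by $p$ thus trivializes $\varphi^{i*}I$ over $A/I_n$ for $i\geq n$. So the products $\bigotimes_{0\leq i<j}\varphi^{2i*}I$ with $2j\geq n$ are canonically identified over $A/I_n$. Let $\cN$ be the limit over $n$. The trivializations are compatible with $\varphi$, so shifting $i$ by one identifies $I\otimes\varphi^{2*}\cN$ with $\cN$ modulo each $\varphi^{2*}I_n$, and hence in the limit.
\end{proof}

On $X^\Nyg$ put $\cN_0=\pi^*\cN$ and $\cN_1=\pi^*\varphi^*\cN\otimes L$. Then
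\[j_\HT^*\cN_0=\varphi^*\cN=j_\dR^*\cN_1,\qquad j_\HT^*\cN_1=I\otimes\varphi^{2*}\cN\simeq j_\dR^*\cN_0.\]
So $\mathcal V_m=\cN_0^{-m}\oplus\cN_1^{-m}$ is a vector bundle on $X^\Syn$, with a gluing that exchanges the summands.

\begin{proposition}\label{prop:red}
Every nonzero coherent $F$-gauge $\cE$ with $\T(\cE)=0$ receives a nonzero map from a vector bundle.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:ker} we may pass to a nonzero subsheaf and assume that $(p,v_1)$ kills $\cE$. Let $\cE'$ be the kernel of $t$ on $\cE|_{X^\Nyg}$. It is nonzero. Otherwise $j_\HT^*\cE=0$, since $j_\HT^*t$ vanishes on the reduced locus. Then $j_\dR^*\cE=0$, so $\cE|_{X^\Nyg}$ is $t$-power torsion, and hence zero.

With $S^\bullet$ as in \S\ref{ss:weights}, the pullback of $\cE'$ to $S^\Nyg$ is a nonzero finitely generated graded $\gr^*\Prism_S$-module. After a Breuil--Kisin twist of $\cE$, its lowest nonzero degree is $0$. The same then holds for $\cE'\otimes\cN_0^{-m}$, for every $m$. The degree $0$ parts of the pullbacks of this sheaf to the $(S^\bullet)^\Nyg$ form a descent datum for the faithfully flat map $R/p\to S/p$. The descended module is nonzero and equals $H^0(X^\Nyg,\cE'\otimes\cN_0^{-m})$. So there is a section
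\[0\neq s_0\in H^0(X^\Nyg,\cE\otimes\cN_0^{-m})\quad\text{with}\quad j_\dR^*s_0=0.\]

Take $m$ so large that $\cE\otimes\cN_1^{-m}$ has weights $\geq1$. By Lemma \ref{lem:contract}, this sheaf has a section $s_1$ with $j_\dR^*s_1=j_\HT^*s_0$ and $j_\HT^*s_1=0$. Then $(s_0,s_1)$ is a nonzero section of $\cE\otimes\mathcal V_m$ on $X^\Syn$, that is, a nonzero map $\mathcal V_m^\vee\to\cE$.
\end{proof}

\begin{corollary}\label{cor:crit}
Let $\cE\in\Coh(X^\Syn)$.
\begin{enumerate}
\item If $\T(\bar\cE)=0$, then $\cE\in\cQ$.
\item For every vector bundle $\cP$ we have $\Hom(\T(\cP),\T(\bar\cE))=0$.
\item If $\T(\cE)$ is a quotient of $\T(\cP)$ for some vector bundle $\cP$, then $\cE\in\cQ$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Proposition \ref{prop:red}. The group in (2) vanishes after inverting $p$, by Theorem \ref{thm:pen}. Taking $H^{-1}$ in Theorem \ref{thm:v1} for $\cP^\vee\otimes\bar\cE$ identifies its $p$-torsion with
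\[\colim_j\Hom(\cP\{-j(p-1)\},\bar\cE[p])=0.\]
This proves (2). In (3), $\T(\bar\cE)$ is also a quotient of $\T(\cP)$, so it vanishes by (2).
\end{proof}

\subsection{The resolution property}

Reflexive $F$-gauges need not be locally free, so one more step is needed before we can use Corollary \ref{cor:irr}.

\begin{proposition}\label{prop:tf}
If $\cE\in\Coh(X^\Syn)$ and $\T(\cE)$ is torsion-free, then $\cE\in\cQ$.
\end{proposition}

\begin{proof}
We prove the following by induction on $m\geq0$. Let $\cF\in\Perf^{\leq m}$ have connective dual. If $m\geq1$, assume that $\T(H^i\cF)=0$ for $0<i<m$, that $\T(H^m\cF)$ is torsion-free, and that $H^m\cF\in\cQ$. Then $H^0(\cF^\vee)\in\cQ$.

This implies the proposition. Indeed, for $\cF=\cE^\vee$ and $i>0$ we have $\T(H^i\cF)=H^i(\T(\cE)^\vee)=0$, so the hypotheses hold for large $m$.

If $m=0$, then $\cF$ and $\cF^\vee$ are both connective, so they are vector bundles. Let $m\geq1$, and choose a surjection $\cP\to H^m\cF$ from a vector bundle. The obstruction to lifting it to $\cP[-m]\to\cF$ lies in
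\[\Hom\bigl(\cP,(\tau^{<m}\cF)[m-1][2]\bigr).\]
By Corollary \ref{cor:efface} we may choose $\cP$ so that this group vanishes. Let $\cF'$ be the cofiber of a lift. Then $\cF'\in\Perf^{\leq m-1}$. The triangle $\cF'^\vee\to\cF^\vee\to\cP^\vee[m]$ shows that $\cF'^\vee$ is connective and that $H^0(\cF'^\vee)\to H^0(\cF^\vee)$ is surjective.

It remains to check the other hypotheses for $\cF'$ when $m\geq2$. The cohomology in degrees $<m-1$ is unchanged. Put $\Lambda=\T(H^m\cF)$, a crystalline lattice of some rank $s$. Then
\[\T(H^{m-1}\cF')=\ker(\T(\cP)\to\Lambda).\]
This is torsion-free, and contraction makes it a quotient of $\bigwedge^{s+1}\T(\cP)\otimes(\det\Lambda)^{-1}$. By Theorem \ref{thm:pen}, $\det\Lambda$ is the realization of a reflexive $F$-gauge of rank one. That $F$-gauge is a line bundle, since the charts are regular. So $H^{m-1}\cF'\in\cQ$ by Corollary \ref{cor:crit}(3).
\end{proof}

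\begin{theorem}\label{thm:res}
Let $X/\cO_K$ be smooth and affine. Every $\cE\in\Coh(X^\Syn)$ has a finite resolution by vector bundles.
\end{theorem}

\begin{proof}
Suppose $\T(\bar\cE)\neq0$. If it is torsion-free, it is a crystalline lattice. If not, it contains an irreducible $\F_p$-local system, and Corollary \ref{cor:irr} applies. In either case it receives a nonzero map from a crystalline lattice. By Theorem \ref{thm:pen} and Proposition \ref{prop:tf}, every crystalline lattice is a quotient of $\T(\cP)$ for some vector bundle $\cP$. This contradicts Corollary \ref{cor:crit}(2).

So $\T(\bar\cE)=0$, and $\cE\in\cQ$ by Corollary \ref{cor:crit}(1). Iterating gives a resolution by vector bundles. The charts are regular of finite dimension, so a sufficiently high syzygy is a vector bundle.
\end{proof}

\begin{theorem}\label{thm:derived}
Let $X/\cO_K$ be smooth and affine. Then
\[\D^b(\Vect(X^\Syn))\simeq\D^b(\Refl(X^\Syn))\simeq\D^b(\Coh(X^\Syn))\simeq\Perf(X^\Syn).\]
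\end{theorem}

\begin{proof}
The subcategories $\Vect$ and $\Refl$ of $\Coh$ are closed under extensions and under kernels of surjections, as one checks on a chart. The first two equivalences therefore follow from Theorem \ref{thm:res}; see \cite[\S12]{Kel}.

For the last one we use the effaceability criterion \cite[Proposition 3.1.16]{BBD}. We must show that for coherent $\cE,\cF$ and $i\geq1$, every map $\cE\to\cF[i]$ vanishes after composition with some surjection $\cE'\to\cE$ of coherent sheaves. For $i=1$, take the extension that the map classifies. For $i\geq2$, choose a vector bundle surjecting onto $\cE$ and apply Corollary \ref{cor:efface}.
\end{proof}

\section{The essential image of \texorpdfstring{$\T$}{Tet}}

Let $X/\cO_K$ be smooth and quasicompact. Write $\Perf_0$ and $\Coh_0$ for the kernels of $\T$ on $\Perf=\Perf(X^\Syn)$ and $\Coh=\Coh(X^\Syn)$. By $t$-exactness, $\Perf_0$ consists of the complexes with cohomology in $\Coh_0$.

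\begin{lemma}\label{lem:hom}
For $\cE,\cF\in\Coh$, the map
\[\RHom_{\Perf/\Perf_0}(\cE,\cF)\to\RHom(\T(\cE),\T(\cF))\]
is bijective on $H^0$. It is an isomorphism if $\cF$ is $p$-power torsion.
\end{lemma}

\begin{proof}
Consider the ind-object $(\cF\{j(p-1)\}/p)_{j\geq0}$, with transition maps $v_1$. The cofibers of these maps lie in $\Perf_0$. By Theorem \ref{thm:v1}, maps to the ind-object from any perfect $\cE'$ compute $\RHom(\T(\cE'),\T(\cF)/p)$. In particular it is right orthogonal to $\Perf_0$, so it computes maps to $\cF/p$ in the Verdier quotient. Thus the map in the lemma is an isomorphism modulo $p$, and $p$ is invertible on its fiber $\Phi$.

Each object of $\Perf_0$ is killed by a power of $p$, by Theorem \ref{thm:ker}. Hence
\[\Phi=\fib\bigl(\RHom_{\Perf}(\cE,\cF)[1/p]\to\RHom(\T(\cE),\T(\cF))[1/p]\bigr).\]
This is zero if $\cF$ is $p$-power torsion. In general, $\T$ is fully faithful on $\Coh[1/p]$ by Theorem \ref{thm:pen}. So the displayed map is bijective on $H^0$, and it is injective on $H^1$ because a splitting of an extension lifts. Therefore $H^0(\Phi)=H^1(\Phi)=0$.
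\end{proof}

\begin{theorem}\label{thm:image}
The functor $\T:\Coh/\Coh_0\to\Lis^\cris(X_\eta)$ is an equivalence. If $X$ is affine, every object of $\Lis^\cris(X_\eta)$ is a quotient of $\T(\cP)$ for a vector bundle $\cP$ on $X^\Syn$.
\end{theorem}

\begin{proof}
The functor lands in $\Lis^\cris(X_\eta)$ by Theorem \ref{thm:pen}. It is exact and kills no nonzero object, so it is faithful. By Lemma \ref{lem:hom}, any map $\T(\cE)\to\T(\cF)$ comes from a roof in $\Perf$. Applying $H^0$ to the roof shows that the functor is full.

Let $X$ be affine. By Corollary \ref{cor:irr}, an irreducible $\F_p$-local system is the cokernel of an isogeny of crystalline lattices. It therefore lies in the essential image, as do all crystalline lattices. By Lemma \ref{lem:hom}, if $\cF$ is $p$-power torsion then every extension of $\T(\cE)$ by $\T(\cF)$ is the realization of a perfect complex, and hence of its $H^0$. Any $\LL\in\Lis^\cris(X_\eta)$ is built from a crystalline lattice by finitely many extensions by irreducible $\F_p$-local systems. This proves essential surjectivity for affine $X$. The last assertion now follows from Theorem \ref{thm:res}.

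For general $X$ we induct on the size of an affine cover. Let $X=X_1\cup X_2$ and $X_{12}=X_1\cap X_2$, and suppose $\LL|_{X_{i,\eta}}\simeq\T(\cE_i)$. Dividing by the largest subsheaf in $\Coh_0$, we may assume that neither $\cE_i$ has $(p,v_1)$-power torsion. By full faithfulness on $X_{12}$, the two restrictions contain a common coherent subsheaf $\cE_{12}$ with both quotients in $\Coh_0$, compatibly with the identifications with $\LL$.

Let $j_i:X_{12}^\Syn\to X_i^\Syn$ be the open immersions. Using underived pushforward, put
\[\cE_i'=\ker\bigl(\cE_i\to j_{i,*}(j_i^*\cE_i/\cE_{12})\bigr).\]
This contains $(p,v_1)^n\cE_i$ for large $n$. On a chart, it is the preimage of a quasicoherent subsheaf of a coherent sheaf on the Noetherian scheme cut out by $(p,v_1)^n$. So $\cE_i'$ is coherent. It has the same realization as $\cE_i$ and restricts to $\cE_{12}$. Thus $\cE'_1$ and $\cE'_2$ glue to a coherent $F$-gauge with realization $\LL$.
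\end{proof}

\begin{theorem}\label{thm:RH}
Let $X/\cO_K$ be smooth and affine. Then $\T$ induces equivalences
\[\Perf/\Perf_0\simeq\D^b(\Loc^\cris_{\Z_p}(X_\eta)),\qquad\Perf[1/p]\simeq\D^b(\Loc^\cris_{\Q_p}(X_\eta)).\]
\end{theorem}

\begin{proof}
For a Serre subcategory $\mathsf B$ of an abelian category $\mathsf A$, the quotient of $\D^b(\mathsf A)$ by the complexes with cohomology in $\mathsf B$ is $\D^b(\mathsf A/\mathsf B)$ \cite[Theorem 3.2]{Miy}. By Theorems \ref{thm:derived} and \ref{thm:image},
\[\Perf/\Perf_0\simeq\D^b(\Coh/\Coh_0)\simeq\D^b(\Lis^\cris(X_\eta)).\]
Crystalline lattices are the torsion-free objects of $\Lis^\cris(X_\eta)$, so they are closed under extensions and subobjects there. By Theorem \ref{thm:image}, every object has a two-term resolution by them. Hence the last category is $\D^b(\Loc^\cris_{\Z_p}(X_\eta))$.

Taking $\mathsf B$ to be the $p$-power torsion sheaves instead gives $\Perf[1/p]\simeq\D^b(\Coh[1/p])$, and Theorem \ref{thm:pen} gives the second equivalence. The formula for $\Ext^i$ in Theorem B follows by computing maps from $\cO$ to $\cE[i]$.
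\end{proof}

\end{document}
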